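# Spectral gap rigidity for crossed products of McDuff factors by arbitrary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popa proved that the crossed product of an s-McDuff factor $N\bar\otimes R$ by a proper action of an amenable group virtually remembers the action. We show that this statement fails for every non-amenable group, but holds for all countable groups if the action splits off a certain model action, a condition which is automatic in the amenable case. For non-amenable groups we also remove the closedness and torsion hypotheses: to each homomorphism $\Gamma\to\mathrm{Out}(N)$ we associate a crossed product whose isomorphism class is a complete invariant for stable conjugacy. The proofs rest on a rigidity theorem for inductive limits with no finite index assumption.

## 1. Introduction

A II$_1$ factor is *s-McDuff* if it has the form $N\bar\otimes R$, with $N$ non-Gamma and $R$ the hyperfinite II$_1$ factor. A cocycle action of a group $\Gamma$ on it is *proper* if it normalizes $N$ and $R$, is outer on both, and the induced map $\theta:\Gamma\to\mathrm{Out}(N)$ has closed range.

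In [P09, Theorem 5.1], Popa showed that any isomorphism between crossed products by proper actions of amenable groups is a virtual cocycle conjugacy, and a stable cocycle conjugacy if both groups are torsion free. He derived this from [P09, Theorem 3.5], which concerns limits $N\subset N_n\nearrow M$ of subfactors with spectral gap, equal to their bicommutants, and with $[N_n:N]<\infty$. For a crossed product, the last condition forces $\Gamma$ to be amenable.

We begin by noticing that $N_n$ may be much larger than $N$, provided it meets one of its unitary conjugates in a small algebra. This gives an extension of Popa's theorem on inductive limits (Theorem 3.2). To apply it, we construct for each countable group $\Gamma$ an outer action $\mu_\Gamma$ on $R$. Tensoring a proper action with $\mu_\Gamma$ does not change $\theta$, and for amenable $\Gamma$ it does not even change the cocycle conjugacy class.

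We then prove that Popa's rigidity theorem holds for *all countable groups* and all proper actions that split off $\mu_\Gamma$ (Theorem 5.4). Instead of torsion freeness, it suffices that one of the two groups have no non-trivial finite abelian normal subgroup. The splitting condition cannot be omitted, since any two non-amenable groups have proper actions with isomorphic crossed products (Proposition 5.6).

For non-amenable groups the model action gives more (Theorem 5.5). To an arbitrary homomorphism $\theta:\Gamma\to\mathrm{Out}(N)$ we associate a canonical factor $M(\theta)=(N\bar\otimes R)\rtimes\Gamma$, which is Popa's factor under his hypotheses. *For non-amenable groups, $M(\theta_0)\simeq M(\theta_1)$ if and only if $\theta_0,\theta_1$ are stably conjugate*, with no assumption on kernel, range or torsion. We also classify Popa's original factors completely, by Morita equivalence of $\theta$ (Theorem 6.2). When $\Gamma$ is amenable and $\theta(\Gamma)$ is not closed, rigidity always fails (Proposition 6.3).

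Among later results, Chen, Jones and Penneys [CJP21] recovered the Morita class of the standard invariant of a finite depth non-Gamma subfactor from its enveloping algebra. Finite group actions are treated by related methods in [Ch26]. Other constructions remembering an arbitrary non-amenable group, in whole or in part, are the wreath products of [IPV10] and the Bernoulli shifts with full base of [IM19]. We use an idea from [BMO19] and [IM19], by which spectral gap turns relative amenability into intertwining. Other borrowed arguments are indicated where they occur.

## 2. Generalities on spectral gap and discreteness

Groups are countable, II$_1$ factors have separable predual, and subalgebras are unital. For a subalgebra $Q$ of a II$_1$ factor $M$ we put $Q^c=Q'\cap M$.

**2.1. Definitions.** 1° $Q$ has *spectral gap* in $M$ if there are $u_1,\dots,u_m\in\mathcal U(Q)$ and $c>0$ with
$$\sum_i\|[u_i,x]\|_2^2\ge c\,\|x-E_{Q^c}(x)\|_2^2,\qquad x\in M.$$
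We call $Q$ *centrally trivial* in $M$ if $M'\cap M^\omega\subset (Q^c)^\omega$. This is implied by spectral gap, and it passes to subalgebras of $Q$.

2° By [P03, Section 2], the following are equivalent, and are denoted $Q\prec P$:

- $L^2(M)$ contains a non-zero $Q$–$P$ bimodule of finite right dimension.
- $L^2\langle M,e_P\rangle$ has a non-zero $Q$-central vector.
- No sequence $v_k\in\mathcal U(Q)$ satisfies $\|E_P(xv_ky)\|_2\to0$ for all $x,y\in M$.
- There are a normal homomorphism $\psi:Q\to pM_n(P)p$ and a non-zero partial isometry $v\in M_{1,n}(M)p$ with $xv=v\psi(x)$, $x\in Q$.

If $P$ is a factor, each bimodule as in the first condition is *given by* some $\psi:Q\to P^t=pM_n(P)p$, that is, it is isomorphic to ${}_\psi\, p(\mathbb C^n\otimes L^2P)$. It is generated over $P$ by the entries of a row $\xi$ with $x\xi=\xi\psi(x)$, and one can take for $v$ the polar part of $\xi$.

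3° ([P09, 3.1]) $Q$ is *discrete over* $P$ if these bimodules span $L^2(M)$. Equivalently, the finite trace projections of $Q'\cap\langle M,e_P\rangle$ increase to $1$. Then $Q$ is also discrete over any larger algebra. The algebra $Q$ is quasi-regular iff it is discrete over itself [P01, 1.4.2]. An isomorphism $\Delta:M_0\simeq M_1$ is a *virtual isomorphism* of quasi-regular inclusions $N_i\subset M_i$ if $\Delta(N_0)$ and $N_1$ are discrete over each other.

4° ([OP07]) $D\subset M$ is *amenable relative to* $N$ if $\langle M,e_N\rangle$ has a $D$-central state extending $\tau$. This relation is transitive. It holds if $[D:N]<\infty$, if $D\subset N\bar\otimes R$, and if $D=(N\bar\otimes R)\rtimes\Gamma$ with $\Gamma$ amenable (cf. [OP07, 2.4]).

The first part of the next lemma is essentially [P09, 2.4]. The second adapts [BMO19, Section 3] and [IM19, Lemma 5.2].

**2.2. Lemma.** 1° *Let $P_n\nearrow M$, with $P_n^{cc}=P_n$. If $Q$ is centrally trivial, then $\|x-E_{P_n}(x)\|_2\to0$ uniformly on the unit ball of $Q$. In particular, $Q\prec P_n$ for large $n$.*

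2° *Let $Q$ have spectral gap, let $N^{cc}=N$, and let $D$ be amenable relative to $N$. If $Q\prec D$, then $Q\prec N$.*

*Proof.* 1° Every sequence $w_n\in\mathcal U(P_n^c)$ is central. So the numbers $\varepsilon_n=\sup\{\|w-E_{Q^c}(w)\|_2: w\in\mathcal U(P_n^c)\}$ decrease to $0$. For such $w$ and for $x$ in the unit ball of $Q$, we have $\|wxw^*-x\|_2\le2\varepsilon_n$. Now average over $w$.

2° Let $v=(v_i)$ implement $Q\prec D$, and let $\Omega$ be a state as in 2.1.4°. Then $y\mapsto\sum_i\Omega(v_i^*yv_i)$ is a non-zero $Q$-central positive functional on $\langle M,e_N\rangle$. By Day's convexity argument and the Powers–Størmer inequality, $\mathcal H=L^2\langle M,e_N\rangle$ has almost $Q$-central unit vectors.

Since $N=N^{cc}$, the coefficient $\langle xe_Ny,e_N\rangle=\tau(E_N(x)y)$ is a pointwise limit of convex combinations of the coefficients $\langle xwy,w\rangle$, $w\in\mathcal U(N^c)$. Hence $\mathcal H$ is a representation of the C$^*$-algebra $\mathcal A$ generated by left and right multiplications on $L^2(M)$.

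Put $\partial_u=[u,\cdot\,]\in\mathcal A$ and $h=\sum_i\partial_{u_i}^*\partial_{u_i}$. By spectral gap, the projection $q$ onto $\ker h=L^2(Q^c)$ belongs to $\mathcal A$, and $h\ge c(1-q)$. So $q$ is non-zero on $\mathcal H$. Since $\partial_uq=0$ for all $u\in Q$, its range consists of $Q$-central vectors. $\square$

For relatives of parts 2° and 3° below, see [DHI16, 2.8] and [V07, 3.5].

**2.3. Lemma.** 1° *If $Q$ is quasi-regular, $P^c$ is a factor and $Q\prec P$, then $Q$ is discrete over $P$.*

2° *If $Q$ is discrete over $P$ and over $\tilde P$, and $E_PE_{\tilde P}=E_{\tilde P}E_P=E_D$, then $Q\prec D$.*

3° *If $P$ and $Q^c$ are factors and $Q$ is discrete over $P$, then $P^c$ is discrete over $Q^c$.*

4° *If $Q_1,Q_2$ commute and are discrete over $P$, then so is $Q_1\vee Q_2$.*

*Proof.* 1° The closed span of the $Q$–$P$ bimodules of finite right dimension is invariant under left multiplication by the quasi-normalizer of $Q$. So it equals $L^2(M)z$ for a projection $z\ne0$. It is also right invariant under $P$ and $\mathcal U(P^c)$. Thus $z$ is central in $P^c$, and $z=1$.

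2° Suppose $v_k\in\mathcal U(Q)$ witness $Q\not\prec D$. Fix $a,b\in M$ and put $\zeta_k=E_{\tilde P}(bv_k)E_P(av_k)^*\in\tilde PP$. For $y\in\tilde P$ and $x\in P$,
$$\langle yx,\zeta_k\rangle=\langle E_P(xav_k),E_{\tilde P}(y^*bv_k)\rangle=\langle E_D(xav_k),y^*bv_k\rangle\to0.$$
So the bounded sequence $\zeta_k$ tends weakly to $0$. This means that $\langle f\hat v_k,\tilde f\hat v_k\rangle\to0$ for $f\in Me_PM$ and $\tilde f\in Me_{\tilde P}M$. Since $\|f\hat v_k\|_2\le\|f\|_{2,Tr}$, the same holds for all finite trace projections $f,\tilde f$ in the two basic constructions. If these commute with $Q$, the inner product equals $\langle f\hat1,\tilde f\hat1\rangle$. By discreteness this can be made close to $1$, a contradiction.

3° Given $\psi:Q\to pM_n(P)p$, let $\mathcal E_\psi$ be the space of rows $\xi\in M_{1,n}(L^2M)p$ with $x\xi=\xi\psi(x)$, $x\in Q$. It is a $Q^c$–$P^c$ bimodule.

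Let $\mathcal D$ be the commutant of $\{x\oplus\psi(x):x\in Q\}$ in $(1\oplus p)M_{n+1}(M)(1\oplus p)$, and let $e=1\oplus0$. Then $\mathcal E_\psi=eL^2(\mathcal D)(1-e)$. As $e\mathcal De=Q^c$ is a factor, $e$ lies in a direct summand of $\mathcal D$ which is a finite factor. So $\mathcal E_\psi$ has finite dimension over $Q^c$, and so does the closed span of its entries.

If $\xi\in\mathcal E_\psi$ and $y\in\mathcal U(P)$, then $\xi y\in\mathcal E_{\mathrm{Ad}y^*\circ\psi}$. Hence, as $\psi$ varies, these entries span $L^2(M)$. Now take adjoints.

4° Let $1-z$ be the supremum of the finite trace projections in $(Q_1\vee Q_2)'\cap\langle M,e_P\rangle$. If $z\neq0$, there are finite trace projections $f_i\in Q_i'\cap\langle M,e_P\rangle$ with $Tr(zf_1zf_2)>0$. Let $b$ be the element of minimal $\|\cdot\|_{2,Tr}$ in the closed convex hull of $\{uzf_1zu^*:u\in\mathcal U(Q_2)\}$. It commutes with $Q_1\vee Q_2$, and satisfies $b=zbz\geq 0$ and $Tr(bf_2)>0$. A spectral projection of $b$ contradicts the definition of $z$. $\square$

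## 3. Virtual rigidity without finite index

**3.1. Definitions.** A *tower* in $M$ is a sequence of subfactors $P_n\nearrow M$ with $P_n^{cc}=P_n$, together with unitaries $w_n\in M$ such that the expectations onto $P_n$ and $w_nP_nw_n^*$ commute. Its *cores* are the algebras $D_n=P_n\cap w_nP_nw_n^*$.

Let $N\subset M$ be a quasi-regular inclusion of II$_1$ factors with $N^{cc}=N$. We call it:

1° *weakly proper*, if $N$ has spectral gap in $M$ and there is a tower whose cores are amenable relative to $N$;

2° *centrally proper*, if $N$ is centrally trivial in $M$ and there is a tower whose cores are factors containing $N$ with finite index.

A proper inclusion $N=N_0\subset N_n\nearrow M$ in the sense of [P09, 3.4] has both properties, with $P_n=N_n$ and $w_n=1$. So the following result contains [P09, Theorem 3.5].

**3.2. Theorem.** 1° *If $N\subset M$ is weakly proper, then every quasi-regular subalgebra with spectral gap in $M$ is discrete over $N$.*

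2° *If $N\subset M$ is centrally proper, then every quasi-regular, centrally trivial subalgebra of $M$ is discrete over $N$.*

3° *Let $N_i\subset M_i$, $i=0,1$, be both weakly proper or both centrally proper. Then any isomorphism $M_0\simeq M_1$ is a virtual isomorphism of the inclusions $N_i\subset M_i$, and of the inclusions $N_i\vee N_i^c\subset M_i$.*

*Proof.* Let $Q$ be as in 1° or 2°. By 2.2.1°, $Q\prec P_n$ for some $n$. The centre of $P_n^c$ is $P_n^c\cap P_n=\mathbb C$. So by 2.3.1°, $Q$ is discrete over $P_n$, and hence over $w_nP_nw_n^*$. By 2.3.2°, $Q\prec D_n$. It follows that $Q\prec N$, by 2.2.2° in the first case and by finiteness of the index in the second. Another application of 2.3.1° proves 1° and 2°.

For 3°, identify $M_0$ with $M_1$. Then $N_0,N_1$ are discrete over each other. So are $N_0^c,N_1^c$, by 2.3.3°, and so are the algebras $N_i\vee N_i^c$, by 2.3.4°. The same argument with $N_0=N_1$ shows that the latter are quasi-regular. $\square$

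## 4. Inclusions coming from the model action

**4.1. Definitions.** For a set $I$, let $\mathcal F(I)$ be the group of finite subsets of $I$ under symmetric difference. Let $A(I)=L(\mathcal F(I))$, with canonical unitaries $a_F$, and put $a_i=a_{\{i\}}$. Let $S$ be the group of finitely supported permutations of $\mathbb N=\{1,2,\dots\}$. Its subgroups supported on $[1,n]$ and on $(n,\infty)$ are denoted $S_n$ and $S_{>n}$.

Given $\Gamma$, let $\Gamma\times S$ act on $I=\Gamma\times\mathbb N$ by $(g,s)(h,j)=(gh,s(j))$. Put
$$W=\mathcal F(I)\rtimes(\Gamma\times S),\qquad R_\Gamma=L(\mathcal F(I)\rtimes S).$$
The group $\mathcal F(I)\rtimes S$ is ICC and locally finite, so $R_\Gamma\simeq R$. Conjugation in $W$ defines the *model action* $\mu_\Gamma$ of $\Gamma$ on $R_\Gamma$. It is outer, because for $g\ne e$ every element $(F,g,s)\in W$ has infinitely many $\mathcal F(I)$-conjugates.

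Adjoining $S$ to an infinite tensor power is a classical device (see [M69], and [Ni26] for actions of compact groups).

A cocycle action *splits off* $\mu_\Gamma$ if it is cocycle conjugate to $\sigma\otimes\mu_\Gamma$, for some cocycle action $\sigma$ on a II$_1$ factor $T$. We call $\sigma$ *centrally ergodic* if $(T'\cap T^\omega)^\Gamma=\mathbb C$. Any cocycle action on a non-Gamma factor has this property.

**4.2. Known results.** We shall use the following facts.

1° ([C76]) A non-Gamma factor $P$ has spectral gap in $P\bar\otimes L$, for every II$_1$ factor $L$. In particular, tensor products of non-Gamma factors are non-Gamma.

2° ([J81], [P09, 2.3]) For a proper action of any group, $N$ has spectral gap in $(N\bar\otimes R)\rtimes\Gamma$, with $N^c=R$ and $R^c=N$. Proper actions are centrally free.

3° ([P06b, 5.1]) If $N_0\bar\otimes R_0=N_1\bar\otimes R_1$ are s-McDuff decompositions, then a unitary conjugates $N_0,R_0$ onto $N_1^t,R_1^{1/t}$, for some $t>0$.

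4° ([Oc85]) Let $\Gamma$ be amenable. All outer cocycle actions of $\Gamma$ on $R$ are cocycle conjugate, and every centrally free cocycle action on a McDuff factor absorbs them tensorially. Two embeddings $\Gamma\to\mathrm{Out}(R)$ with the same obstruction in $\mathrm H^3(\Gamma,\mathbb T)$ are conjugate.

By 4°, *a proper action of an amenable group splits off $\mu_\Gamma$, and is determined up to cocycle conjugacy by $\theta$*. For the second assertion, the uniqueness of embeddings reduces us to two actions that differ by a scalar 2-cocycle, and $\mu_\Gamma$ absorbs this cocycle.

Now let $\sigma$ be a cocycle action of $\Gamma$ on a II$_1$ factor $T$. Put
$$\mathcal T=T\bar\otimes R_\Gamma,\qquad M=\mathcal T\rtimes_{\sigma\otimes\mu_\Gamma}\Gamma=T\rtimes W,$$
$$W_n=\mathcal F(\Gamma\times[1,n])\rtimes(\Gamma\times S_n),\quad P_n=T\rtimes W_n,\quad L_n=L(S_{>n}),\quad B=A(\Gamma\times\{1\}).$$

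**4.3. Lemma.** *Let $\Gamma$ be infinite.*

1° *The $P_n$ form a tower, all of whose cores equal $T$.*

2° *If $a=a_{(e,n+1)}$, then $E_{P_n}(aya)=E_{\mathcal T}(y)$ for $y\in P_n$.*

3° *$B^c\subset\mathcal T$.*

*Proof.* 1° The generalized Bernoulli action of $\Gamma\times S_n$ on $A(\Gamma\times[1,n])$ is free and ergodic, so $P_n$ is a factor. The group $S_{>n}$ centralizes $W_n$, and every element outside $W_n$ has infinitely many $S_{>n}$-conjugates. Hence $P_n=L_n^c$, and so $P_n^{cc}=P_n$.

Let $s_n\in S$ exchange $j$ and $n+j$ for all $j\le n$, and put $w_n=a_{(e,2n+1)}s_n$. The elements of $w_nW_nw_n^{-1}$ are
$$\big(F\,\triangle\,\{(e,2n+1)\}\,\triangle\,\{(g,2n+1)\},\ g,\ s\big),$$
with $F\subset\Gamma\times(n,2n]$ and $s$ supported on $(n,2n]$. Only the trivial one lies in $W_n$. So the two expectations commute, and their product is $E_T$.

2° For $y\in\mathcal T\cap P_n$ we have $ayu_ga=a\,a_{(g,n+1)}\,yu_g$. This is orthogonal to $P_n$ unless $g=e$.

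3° Conjugating $(F,g,s)$ by $\{(h,1)\}$ changes $F$ by $\{(h,1)\}\triangle\{(gh,s(1))\}$. If $g\ne e$, this gives infinitely many conjugates as $h$ varies. $\square$

The next lemma is the usual spectral gap argument for Bernoulli actions (cf. [P06a]).

**4.4. Lemma.** *Let $G$ act on a countable set $J$, and suppose that a non-amenable subgroup $\Lambda\subset G$ acts freely. For a cocycle action of $G$ on $T$, put $P=(T\bar\otimes A(J))\rtimes G$. Then $P'\cap P^\omega\subset(T\rtimes\mathrm{Stab}(j))^\omega$ for every $j\in J$.*

*Proof.* Write $x\in P$ as $\sum_Fa_Fx_F$, with $x_F\in T\rtimes G$. If $x$ almost commutes with $\Lambda$, then $F\mapsto\|x_F\|_2$ is an almost $\Lambda$-invariant vector in $\ell^2(\mathcal F(J))$. Non-empty finite sets have finite stabilizers in $\Lambda$. So $\ell^2(\mathcal F(J)\setminus\{\emptyset\})$ is contained in a multiple of the regular representation, and non-amenability gives $P'\cap P^\omega\subset(T\rtimes G)^\omega$. Finally, $E_{T\rtimes G}(a_jxa_j)=E_{T\rtimes\mathrm{Stab}(j)}(x)$ for $x\in T\rtimes G$. $\square$

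**4.5. Theorem.** 1° *If a proper action of $\Gamma$ on $N\bar\otimes R$ splits off $\mu_\Gamma$, then $N\subset(N\bar\otimes R)\rtimes\Gamma$ is weakly proper.*

2° *Let $\Gamma$ be non-amenable, and let $\sigma$ be outer and centrally ergodic on $T$. Then $P_1$ is centrally trivial in $M=(T\bar\otimes R_\Gamma)\rtimes\Gamma$, and $T\subset M$ is centrally proper.*

*Proof.* 1° By 4.2.2°, we only need a tower. If $\Gamma$ is amenable, the constant tower $P_n=M$ will do. Otherwise use 4.3.1°, noting that the core $T\subset N\bar\otimes R$ is amenable relative to $N$.

2° Lemma 4.4 with $G=J=\Gamma$ gives $P_1'\cap P_1^\omega\subset P_1'\cap T^\omega=\mathbb C$. So $P_1$ is non-Gamma. With $G=\Gamma\times S$ and $j=(e,1)$, it gives
$$M'\cap M^\omega\subset P_1'\cap(P_1\bar\otimes L_1)^\omega=L_1^\omega,$$
where the equality comes from 4.2.1°. Thus $P_1$, and with it $T$, is centrally trivial. By outerness, $T^c=R_\Gamma$ and $R_\Gamma^c=T$. Now use 4.3.1°. $\square$

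## 5. Strong rigidity for actions of arbitrary groups

**5.1. Definitions.** 1° A *split crossed product* is a factor $(N\bar\otimes C)\rtimes\Gamma$, where $N,C$ are II$_1$ factors and the cocycle action normalizes both and is outer on both. Then $N^c=C$ and $C^c=N$. We write $\theta:\Gamma\to\mathrm{Out}(N)$ for the induced embedding.

As in [P09], an isomorphism $\Delta$ between two of these is a *stable cocycle conjugacy* if, after composing with an inner automorphism,
$$\Delta(N_0)=N_1^t,\qquad\Delta(C_0)=C_1^{1/t},\qquad\Delta(u_g)\in\mathcal U(N_1\bar\otimes C_1)\,u_{\delta(g)},$$
for a splitting $N_1\bar\otimes C_1=N_1^t\bar\otimes C_1^{1/t}$ and an isomorphism $\delta:\Gamma_0\simeq\Gamma_1$.

2° Homomorphisms $\theta_i:\Gamma_i\to\mathrm{Out}(N_i)$ are *stably conjugate* if some isomorphisms $\Gamma_0\simeq\Gamma_1$ and $N_0\simeq N_1^t$ carry $\theta_0$ to the amplification $\theta_1^t$.

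3° Let $\mathcal H_g$ be the $N$-bimodule $L^2(N)$ with right action twisted by $\theta(g)$. Let $\mathcal C(\theta)$ be the class of direct sums of these. We write relative tensor products by juxtaposition. The *index* of a bimodule is the product of its left and right dimensions.

A *Morita equivalence* between $\theta_0$ and $\theta_1$ is an irreducible $N_0$–$N_1$ bimodule $X$ of finite index such that
$$X\mathcal H_h\bar X\in\mathcal C(\theta_0),\qquad\bar X\mathcal H_gX\in\mathcal C(\theta_1),\qquad g\in\Gamma_0,\ h\in\Gamma_1.$$

For finite groups, the next lemma reflects a known fact about pointed fusion categories [Na07].

**5.2. Lemma.** *Let $X$ be a Morita equivalence between injective $\theta_0,\theta_1$, given by $\psi:N_0\to N_1^t$. Then*
$$K_0=\{g:\mathcal H_gX\simeq X\},\qquad K_1=\{h:X\mathcal H_h\simeq X\}$$
*are finite abelian normal subgroups, of order equal to the index of $X$. The group $\theta_1^t(K_1)$ lifts to a group of automorphisms with fixed point algebra $\psi(N_0)$. For every $g\in\Gamma_0$ there is $h\in\Gamma_1$ with $\mathcal H_gX\simeq X\mathcal H_h$.*

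*Proof.* By Frobenius reciprocity, $L^2(N_1^t)=X\bar X=\bigoplus_{g\in K_0}\mathcal H_g$. So $|K_0|$ is the index of $X$, and by symmetry so is $|K_1|$. By irreducibility, $N_1^t=\sum_{g\in K_0}\psi(N_0)w_g$, for normalizing unitaries with $w_gw_{g'}\in\psi(N_0)w_{gg'}$.

For $h\in K_1$, the class $\theta_1^t(h)$ has a representative fixing $\psi(N_0)$ pointwise. It multiplies the $w_g$ by a character of $K_0$, and is determined by this character. Hence $K_0$ has $|K_1|=|K_0|$ characters. So $K_0$ is abelian and all its characters occur, which gives the fixed point statement.

Finally, $\bar X\mathcal H_gX$ contains some $\mathcal H_h$, whence $\mathcal H_gX\simeq X\mathcal H_h$. Comparing the stabilizers of the two sides in $\Gamma_0$ gives $gK_0g^{-1}=K_0$. The claims about $K_1$ follow by symmetry. $\square$

The passage from virtual to actual conjugacy below should be compared with [OP03, Proposition 12] and [IPP05, Lemma 8.4].

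**5.3. Lemma.** *Let $M=(N_i\bar\otimes C_i)\rtimes\Gamma_i$, $i=0,1$, be two split crossed product decompositions.*

1° *If $X\subset L^2(M)$ is an irreducible $N_0$–$N_1$ bimodule of finite right dimension, then $X\mathcal H_h\bar X\in\mathcal C(\theta_0)$ for all $h\in\Gamma_1$.*

2° *If $N_0,N_1$ are discrete over each other, then $L^2(M)$ contains a Morita equivalence $X$. If $X$ has index $1$, then $\mathrm{id}_M$ is a stable cocycle conjugacy.*

*Proof.* 1° Take $\psi,p,v$ for $X$ as in 2.1.2°, and put $f=v^*v$. Let $E$ be the expectation of $M_n(M)$ onto $C_1'\cap M_n(M)=M_n(N_1)$. By irreducibility, $E(f)$ is a non-zero multiple of $p$.

We have $X\mathcal H_h\bar X=pM_n(L^2(N_1)u_h)p$, with $N_0$ acting through $\psi$. The maps $\zeta\mapsto v\zeta rv^*$, $r\in\mathcal U(C_1)$, are bounded $N_0$-bimodule maps from this space into $L^2(M)$. Suppose they all vanish at $\zeta$. Then $f\zeta rfr^*=0$ for all $r$. Averaging over $r$ gives $f\zeta E(f)=0$, so $f\zeta=0$. Thus $0=E(f\zeta u_h^*)=E(f)\zeta u_h^*$, and $\zeta=0$.

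So $X\mathcal H_h\bar X$ embeds in a multiple of the $N_0$-bimodule $L^2(M)$, which belongs to $\mathcal C(\theta_0)$.

2° The $N_0$–$N_1$ bimodules of finite left dimension span $L^2(M)$, and so do those of finite right dimension. Hence there is one of finite index, which we may take irreducible. By 1° and its symmetric version, it is a Morita equivalence.

If its index is $1$, then $\psi(N_0)=N_1^t$. So $vv^*\in C_0$ and $v^*v=pr$, for a projection $r\in C_1$. Cutting $v$, we may assume $\tau(vv^*)=1/m$. Choose partial isometries $c_j\in C_0$ and $b_j\in M_{1,n}(N_1\bar\otimes C_1)$, $1\le j\le m$, with
$$c_j^*c_j=vv^*,\qquad b_j^*b_j=v^*v,\qquad \sum_j c_jc_j^*=\sum_j b_jb_j^*=1.$$
Then $u=\sum_jb_jv^*c_j^*$ is a unitary, and $uxu^*=\sum_jb_j\psi(x)b_j^*$ for $x\in N_0$. Thus $uN_0u^*$ is the factor $N_1^t$ of a splitting of $N_1\bar\otimes C_1$. Taking commutants gives $uC_0u^*=C_1^{1/t}$. Since $N_i\bar\otimes C_i$ is irreducible, its normalizer is $\bigcup_g\mathcal U(N_i\bar\otimes C_i)u_g$. This yields $\delta$. $\square$

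Recall that a II$_1$ factor is *solid* if its diffuse subalgebras have amenable relative commutants. The property is stable under amplification, and free group factors have it [Oz03].

**5.4. Theorem.** *Let $\sigma_i$ be proper actions of countable groups $\Gamma_i$ on $N_i\bar\otimes R_i$, with crossed products $M_i$, $i=0,1$. Assume that $\sigma_0$ splits off $\mu_{\Gamma_0}$. Assume also that either $\sigma_1$ splits off $\mu_{\Gamma_1}$, or $N_0$ is solid. Let $\Delta:M_0\simeq M_1$.*

*Then $\Delta$ is a virtual isomorphism of the inclusions $N_i\subset M_i$ and of the inclusions $N_i\bar\otimes R_i\subset M_i$, and $\theta_0,\theta_1$ are Morita equivalent. If one of the groups has no non-trivial finite abelian normal subgroup, then $\Delta$ is a stable cocycle conjugacy.*

*Proof.* Identify $M_0=M_1=M$. By 2.3.3°–4°, 5.2 and 5.3, it suffices to show that $N_0,N_1$ are discrete over each other. If both actions split off the model, this follows from 4.5.1° and 3.2.

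Assume instead that $N_0$ is solid. By 4.2.2°, 4.5.1° and 3.2.1°, $N_1$ is discrete over $N_0$. Take a corresponding bimodule, with $\psi:N_1\to N_0^t$ and $v$. As $N_1$ is non-amenable, $\psi(N_1)'\cap N_0^t$ is atomic, so we may assume it is trivial.

By 5.3.1°, with the indices exchanged, $N_0^t$ is generated by unitaries normalizing $\psi(N_1)$. An automorphism of $N_0^t$ fixing $\psi(N_1)$ pointwise multiplies each of them by a scalar. So these automorphisms form a compact group. The group $\theta_0^t(\Gamma_0)$ is countable and closed, hence discrete. Therefore only finitely many $\theta_0^t(g)$ have a representative in this compact group.

Let $D$ be the commutant of $\psi(N_1)$ in $M^t=(N_0^t\bar\otimes R_0)\rtimes\Gamma_0$. The $g$-th Fourier coefficient of an element of $D$ vanishes unless $g$ is one of these finitely many elements. In that case it lies in $w_g\otimes R_0$, for a fixed unitary $w_g\in N_0^t$. So $D$ is finitely generated over $R_0$.

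Since $vv^*\in R_1$ and $v^*R_1v\subset D$, we get $R_1\prec R_0$. By 2.3.1°, $R_1$ is discrete over $R_0$. By 2.3.3°, $N_0$ is discrete over $N_1$. $\square$

By 4.2, this contains [P09, Theorem 5.1]. The next result has no closedness or torsion hypothesis.

**5.5. Theorem.** *Let $\sigma_i$ be outer, centrally ergodic cocycle actions of non-amenable groups $\Gamma_i$ on II$_1$ factors $T_i$, $i=0,1$. Then every isomorphism*
$$(T_0\bar\otimes R_{\Gamma_0})\rtimes_{\sigma_0\otimes\mu_{\Gamma_0}}\Gamma_0\simeq(T_1\bar\otimes R_{\Gamma_1})\rtimes_{\sigma_1\otimes\mu_{\Gamma_1}}\Gamma_1$$
*is a stable cocycle conjugacy.*

*Proof.* Identify both factors with $M$, and put $\mathcal T_i=T_i\bar\otimes R_{\Gamma_i}$. By 4.5.2° and 3.2, the $T_i$ are discrete over each other, and so are the $\mathcal T_i$. Let $X\subset L^2(M)$ be the $T_0$–$T_1$ bimodule given by 5.3.2°. By 5.2 and 5.3, it suffices to show that $K_0$ is trivial.

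Fix $k\in K_0$, and put $\alpha=\sigma_0(k)\otimes\mathrm{id}\in\mathrm{Aut}(\mathcal T_0)$. There is a right $T_1$-linear unitary $V$ on $X$ with $Vy=\alpha(y)V$, $y\in T_0$. The $X$-isotypic part of $L^2(M)$ has the form $X\otimes\mathcal K$, where the left action of $R_{\Gamma_0}$ and the right action of $R_{\Gamma_1}$ are on $\mathcal K$. So $V\otimes1$, extended by $0$, belongs to $\langle M,e\rangle$, where $e=e_{\mathcal T_1}$.

Choose a finite trace projection $f\in\mathcal T_0'\cap\langle M,e\rangle$ with $(V\otimes1)f\ne0$. Normalizing this element, we get a unit vector $\xi\in L^2\langle M,e\rangle$ with
$$\alpha(y)\xi y^*=\xi,\qquad y\in\mathcal U(\mathcal T_0).$$

We now transfer this relation to $L^2(M)$. Let $P_n$ be the tower of 4.3 for the second decomposition, and let $b_n=a_{(e,n+1)}\in R_{\Gamma_1}$ be the unitary of 4.3.2°. Choose a finite sum $\xi'=\sum_jx_jey_j$, with $x_j,y_j$ in some $P_m$, such that $\|\xi-\xi'\|<1/10$. Then $\mathrm{Re}\langle\alpha(y)\xi'y^*,\xi'\rangle\ge3/4$ for all $y\in\mathcal U(\mathcal T_0)$.

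For $n\ge m$, put $\eta_n=\sum_jx_jb_ny_j\in M$. By 4.3.2°,
$$\langle x\eta_ny,\eta_n\rangle=\langle x\xi'y,\xi'\rangle,\qquad x,y\in P_n.\tag{5.5.1}$$
On the unit ball of $M$, both sides are $\|\cdot\|_2$-Lipschitz in $x$ and in $y$, with constant $(\sum_j\|x_j\|\|y_j\|)^2$, which does not depend on $n$.

Let $Q=T_0\bar\otimes B$, with $B\subset R_{\Gamma_0}$ as in Section 4. It is $\alpha$-invariant, and it is centrally trivial by 4.5.2°. So by 2.2.1° and (5.5.1), for large $n$,
$$\mathrm{Re}\langle\alpha(y)\eta_ny^*,\eta_n\rangle\ge1/2,\qquad y\in\mathcal U(Q).$$
Let $\eta\in L^2(M)$ be the vector of minimal norm in the closed convex hull of the $\alpha(y)\eta_ny^*$. Then $\eta\ne0$ and $\alpha(y)\eta=\eta y$ for all $y\in Q$.

Taking $y\in T_0$ gives $\eta\in u_kL^2(R_{\Gamma_0})$. Taking $y\in B$ gives $\eta\in L^2(\mathcal T_0)$, by 4.3.3°. Hence $k$ is trivial. $\square$

**5.6. Proposition.** *Any two non-amenable groups $\Gamma,\Lambda$ have proper actions whose crossed products are isomorphic, by a map which is not a virtual isomorphism of the s-McDuff subfactors.*

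*Proof.* Let $\mathbb F$ be the free product of copies of $\mathbb F_2$ indexed by $\Gamma$, and let $\theta$ be the shift action on $N_\Gamma=L(\mathbb F)$. Let $a,b$ generate the copy indexed by the identity. For $g\ne e$, this copy acts freely on $\mathbb F$ by $x\cdot y=xy\,\theta_g(x)^{-1}$. As $\mathbb F_2$ is non-amenable, there is $c>0$ with
$$\|aw-w\theta_g(a)\|_2+\|bw-w\theta_g(b)\|_2\ge c$$
for all $g\ne e$, all finite factors $P$ and all $w\in\mathcal U(N_\Gamma\bar\otimes P)$. So if $P$ is $\mathbb C$ or non-Gamma, $\theta\otimes\mathrm{id}$ embeds $\Gamma$ as a discrete, hence closed, subgroup of $\mathrm{Out}(N_\Gamma\bar\otimes P)$.

Let $\Gamma$ act on $R=\bigotimes_\Gamma M_2(\mathbb C)$ by the Bernoulli shift, and put $M_\Gamma=(N_\Gamma\bar\otimes R)\rtimes\Gamma$. By 4.2.2°, the central sequences of $M_\Gamma$ lie in $(R^\omega)^\Gamma$. This algebra is trivial, as in the proof of 4.4, so $M_\Gamma$ is non-Gamma. Thus
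$$M_\Gamma\bar\otimes M_\Lambda=\big((N_\Gamma\bar\otimes M_\Lambda)\bar\otimes R\big)\rtimes\Gamma=\big((M_\Gamma\bar\otimes N_\Lambda)\bar\otimes R\big)\rtimes\Lambda,$$
and both actions are proper. The first s-McDuff subfactor contains $L(\Lambda)$, so it does not intertwine into the second. $\square$

## 6. Classification of the factors $M(\theta)$

**6.1. Construction.** Let $N$ be non-Gamma and let $\theta:\Gamma\to\mathrm{Out}(N)$ be any homomorphism. We first remove its obstruction, by the classical device of an abelian extension (cf. [Su80]). Let $F$ be the free group on the set $\Gamma$, let $V=\ker(F\to\Gamma)$, and put $E(\Gamma)=F/[V,V]$.

*Every scalar 2-cocycle on $\Gamma$ becomes a coboundary on $E(\Gamma)$.* Indeed, the map $F\to\Gamma$ lifts to the corresponding central extension. The lift sends $V$ into $\mathbb T$, so it kills $[V,V]$.

*The homomorphism $\theta$ lifts to a cocycle action of $E(\Gamma)$.* Indeed, lift it to an action $\beta$ of $F$. Since $V$ is free, $\beta|_V=\mathrm{Ad}\,w$ for a homomorphism $w:V\to\mathcal U(N)$. For $f\in F$, the map $r\mapsto\beta_f(w_r)w_{frf^{-1}}^*$ is a character of $V$, so it is trivial on $[V,V]$. Hence, for a section $s:E(\Gamma)\to F$, the automorphisms $\beta_{s(g)}$ and the unitaries $w_{s(g)s(h)s(gh)^{-1}}$ form a cocycle action.

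Two such lifts differ by an inner perturbation and a scalar 2-cocycle. So their pullback to $\hat\Gamma=E(E(\Gamma))$ is unique up to inner perturbation. Letting $\hat\Gamma$ act on $A(\hat\Gamma)$ by translation and on $R_\Gamma$ through $\mu_\Gamma$, we define
$$M(\theta)=\big(N\bar\otimes A(\hat\Gamma)\bar\otimes R_\Gamma\big)\rtimes\hat\Gamma.$$

The group $K=\ker(\hat\Gamma\to\Gamma)$ is infinite and metabelian. It acts on $N$ by inner automorphisms, and on $A(\hat\Gamma)$ freely and ergodically. So by [C76], $T=(N\bar\otimes A(\hat\Gamma))\rtimes K$ has the form $N\bar\otimes R$. Thus
$$M(\theta)=\mathcal T\rtimes_{\sigma\otimes\mu_\Gamma}\Gamma,\qquad\mathcal T=T\bar\otimes R_\Gamma\simeq N\bar\otimes R,$$
where $\sigma$ is a cocycle action on $T$ inducing $\theta$ on $N$. It is outer, because $\hat\Gamma$ acts freely on $A(\hat\Gamma)$.

If $\Gamma$ is non-amenable, then $T\rtimes\Gamma$ is non-Gamma, by 4.4 with $G=J=\hat\Gamma$. So $\sigma$ is centrally ergodic. If $\Gamma$ is amenable and $\theta$ is injective with closed range, then by 4.2, $M(\theta)$ is the crossed product by any proper action inducing $\theta$.

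The transpositions $(n,n+1)$ and $(n+1,n+2)$ give non-commuting central sequences, so $M(\theta)$ is McDuff [M70]. Perturbing the lift so that it fixes a projection of $N$ gives $M(\theta^t)\simeq M(\theta)^t$. Therefore
$$M(\theta^t)\simeq M(\theta),\qquad t>0.\tag{6.1.1}$$

We call $\theta$ *admissible* if $\Gamma$ is non-amenable, or if $\theta$ is injective with closed range.

**6.2. Theorem.** *Let $\theta_i:\Gamma_i\to\mathrm{Out}(N_i)$ be admissible, with $N_i$ non-Gamma, $i=0,1$. Then $M(\theta_0)\simeq M(\theta_1)$ if and only if one of the following holds:*

(a) *both groups are non-amenable and $\theta_0,\theta_1$ are stably conjugate;*

(b) *both groups are amenable and $\theta_0,\theta_1$ are Morita equivalent.*

*Proof.* Assume $M=M(\theta_0)=M(\theta_1)$. If both groups are amenable, 5.4 gives (b).

If neither is amenable, 5.5 gives an isomorphism $\mathcal T_0\simeq\mathcal T_1$ which conjugates the two actions, modulo inner automorphisms and an isomorphism of the groups. By 4.2.3°, we may assume that it carries $N_0$ onto $N_1^t$. A tensor product of automorphisms is inner only if both are inner, so (a) follows.

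Suppose that $\Gamma_1$ is amenable and $\Gamma_0$ is not. By 4.2.2°, 4.5.2° and 3.2.2°, $N_1$ is discrete over $T_0$. It is therefore amenable relative to $T_0$ [DHI16, 2.6]. By transitivity, so is $M$. The Fourier projections generate a copy of $\ell^\infty(\Gamma_0)$ in $\langle M,e_{T_0}\rangle$, and an $M$-central state restricts to an invariant mean on it. This is a contradiction.

Conversely, (a) implies isomorphism by (6.1.1) and the naturality of the construction.

Assume (b). By (6.1.1) and 5.2, we may suppose that $N_0=N_1^{K_1}$ and $X=L^2(N_1)$. Write $M=M(\theta_1)=(N_1\bar\otimes R_1)\rtimes\Gamma_1$, choosing the unitaries $u_h$, $h\in K_1$, to commute with $N_0$. Fourier expansion gives
$$R_0:=N_0^c=\sum_{h\in K_1}R_1u_h.$$
This is a crossed product of $R_1$ by an outer cocycle action of a finite group, so it is a hyperfinite II$_1$ factor. Moreover, $R_0^c=N_1^{K_1}=N_0$.

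The $N_0$-bimodule $L^2(M)$ is a multiple of $\bigoplus_hX\mathcal H_h\bar X$. So it belongs to $\mathcal C(\theta_0)$, and by 5.2 it contains every $\mathcal H_g$, $g\in\Gamma_0$. By polar decomposition, each $\theta_0(g)$ is implemented on $N_0$ by a non-zero partial isometry with both supports in $R_0$. Since $R_0$ is a II$_1$ factor, copies of it can be patched into a unitary $v_g$ implementing $\theta_0(g)$.

The $\mathcal H_g$-isotypic part of $L^2(M)$ is then $L^2(N_0\bar\otimes R_0)v_g$. Hence $M=(N_0\bar\otimes R_0)\rtimes\Gamma_0$. This cocycle action induces $\theta_0$, and it is outer on $R_0$ because $R_0^c=N_0$. So it is proper, and $M\simeq M(\theta_0)$. $\square$

For amenable groups, closedness is necessary. A related phenomenon, concerning fullness of $N\rtimes\Gamma$, appears in [Ma18].

**6.3. Proposition.** *If $\Gamma$ is amenable and $\theta(\Gamma)$ is not closed, then $M=M(\theta)$ has an automorphism $\alpha$ with $\alpha(\mathcal T)\not\prec\mathcal T$.*

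*Proof.* Write $\mathcal T=N\bar\otimes R$. We first show that for every finite $Y\subset M$ and $\varepsilon>0$, there are $w\in\mathcal U(M)$ and $x\in\mathcal U(\mathcal T)$ with
$$\|[w,y]\|_2<\varepsilon,\qquad\|E_{\mathcal T}(ywxw^*y')\|_2<\varepsilon,\qquad y,y'\in Y.\tag{6.3.1}$$

We have $M=(N\bar\otimes A)\rtimes G$, with 2-cocycle in $N$, where $G=\hat\Gamma\times S$ and $A=A(\hat\Gamma\sqcup(\Gamma\times\mathbb N))\subset R$. The group $G$ is amenable, and it acts freely on $A$ since $\Gamma$ is infinite.

By the Rokhlin lemma of [OW87], there are finitely many projections $p_j\in A$ and finite sets $e\in G_j\subset G$ such that the $u_gp_ju_g^*$, $g\in G_j$, form a partition of $1$ refining any given finite partition in $A$. Outside a part of arbitrarily small trace, the sets $G_j$ can be taken as left invariant as we wish. So we can arrange that the von Neumann algebra
$$D=\mathrm{span}\{u_gNp_ju_h^*:\ g,h\in G_j,\ \text{all } j\}$$
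contains $Y$ to within $\varepsilon/3$ in $\|\cdot\|_2$. The formula $\Phi(z)=\sum_j\sum_{g\in G_j}u_gzp_ju_g^*$ defines a unital $*$-homomorphism on the commutant of the $p_j$.

Choose $2\times2$ matrix units $f_{ab}\in R$ commuting with the $p_j$, with $f_{11}+f_{22}=1$. As $\theta(\Gamma)$ is not discrete, there are distinct $h_m\in\Gamma$ and $z_m\in\mathcal U(N)u_{h_m}$ which asymptotically commute with $N$. Multiplying by unitaries of $R$, we may assume that the $z_m$ commute with all $p_j$ and $f_{ab}$. Put
$$w_m=\Phi(f_{11}+z_mf_{22}),\qquad x=\Phi(f_{12}+f_{21})\in\mathcal T.$$
The $w_m$ asymptotically commute with $D$. Also, $w_mxw_m^*$ is a finite sum of terms $az_m^{\pm1}b$, with $a,b$ independent of $m$. Since $h_m\to\infty$, (6.3.1) holds for large $m$.

Now let $\{y_l\}$ be $\|\cdot\|_2$-dense in the unit ball of $M$. Using (6.3.1), choose unitaries $w_n\in M$ and $x_n\in\mathcal T$ recursively so that, with $v_n=w_1\cdots w_n$ and for all $l,l'<n$:

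- $w_n$ commutes to within $2^{-n}$ with $y_l$, $v_{n-1}^*y_lv_{n-1}$ and $x_l$;
- $\|E_{\mathcal T}(y_lv_nx_nv_n^*y_{l'})\|_2<2^{-n}$.

Then $\mathrm{Ad}\,v_n$ converges to an automorphism $\alpha$, and $\|\alpha(x_n)-v_nx_nv_n^*\|_2\le2^{-n}$. So the unitaries $\alpha(x_n)$ witness $\alpha(\mathcal T)\not\prec\mathcal T$. $\square$

**6.4. Remark.** For injective $\theta$, results 5.4, 5.5 and 6.3 give an exact criterion: all automorphisms of $M(\theta)$ virtually preserve $N\bar\otimes R$ if and only if $\Gamma$ is non-amenable or $\theta(\Gamma)$ is closed. We do not classify the factors $M(\theta)$ in the remaining, non-rigid case. Nor do we claim that splitting off $\mu_\Gamma$ is necessary for an individual proper action to be rigid.
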